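\documentclass[12pt]{article}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}\,}
\newcommand{\eq}[1]{(\ref{#1})}

\begin{document}
\title{Grand unification of visible and secluded sectors\\
and the chirality of messengers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We study gauge mediated models in which the Standard Model and a
non-abelian secluded group $H$ descend from one simple group in four
dimensions. We prove that, with three families, the secluded coupling
can unify with the weak one only if the messengers are chiral under
$H$. This holds for every simple group, embedding and matter content,
and it excludes the models previously selected as unifiable. If the
unified group is asymptotically free, the conclusion holds for any
value of the secluded coupling. With unified couplings, an
asymptotically free $H$ requires at least nine messengers. For the
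standard embedding with five-plet messengers, $H$ must be $Sp(d)$ and
the number of chiral messengers is exactly $3d$.
\end{abstract}

{\bf 1.} {\sl Introduction.}
Strong dynamics of a new gauge group explains why supersymmetry is
broken far below the Planck scale, but it costs predictive power. One
has to choose the group, its coupling, and the fields which carry the
breaking to ordinary particles. Grand Unification removes this kind of
freedom from the Standard Model, so it is natural to apply it to the
new sector as well.

Dubovsky, Gorbunov and Troitsky \cite{DGT} discussed two ways of doing
this in models with gauge mediation. The first is ``total''
unification of visible and secluded couplings, which selects three of
the simple models of dynamical supersymmetry breaking (DSB). The second
applies to models with $n\ge5$ messengers, where unification at strong
coupling \cite{GLR} fixes the messenger mass once $n$ is given. They
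also pointed out that no unified theory of the two sectors was known.

Our purpose is to find what the existence of such a theory would imply.
We will see that none of the three models can be part of it. Total
unification forces direct mediation with many chiral messengers, and in
the simplest case it also determines $n$. We first specify the class of
theories and then derive a sum rule for their messengers. After that we
allow the secluded coupling to differ from the visible ones, and
finally we work out which messenger sectors survive.

\medskip
{\bf 2.} {\sl Sketch of total unification.}
In gauge mediation (see Ref.~\cite{Review} for a review) the messengers
are vector-like under $G_{\rm SM}=SU(3)\times SU(2)\times U(1)$. Let
$H$ be any simple non-abelian factor of the secluded gauge group. In
minimal models the messengers are neutral under $H$, and in many models
of direct mediation they transform as $(5,r)+(\bar5,\bar r)$. In both
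cases the coloured fields charged under $H$ form a self-conjugate
(possibly empty) representation of $SU(3)\times SU(2)\times H$. We call
the messengers {\em non-chiral} when this is so, and {\em chiral}
otherwise. An example of a chiral set is $(5,r)+(\dim r)(\bar5,1)$,
which gets a mass only when $H$ is broken or confines. The definition
does not restrict colourless fields, so the DSB sector itself may be
chiral.

Unification of the secluded coupling was first used as a constraint on
its beta function \cite{Chun,couplings}. That constraint is easy to
evade, since heavy vector-like fields make almost any DSB model
acceptable \cite{couplings}. The closest result on embedding into a
simple group is due to Fortin and Leboeuf \cite{FL}. They showed that
$SU(N)$ or $SO(N)$ unification is incompatible with the metastable
breaking of Ref.~\cite{ISS} if all secluded matter stays light, and
they left heavy matter and other DSB mechanisms open. Fermions charged
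under both sectors have also been met in particular unified models of
technicolour \cite{CS} and dark matter \cite{Callen,Chung}. The
condition that a simple group reproduce the chirality of the Standard
Model was studied in Refs.~\cite{Georgi,Fonseca,ANR}. The last of these
classifies the embeddings of $G_{\rm SM}$ for two-index matter and
gives examples which do not pass through $SU(5)$.

We will call a theory totally unified if
\begin{enumerate}
\item
it is four-dimensional, its gauge group $G$ is simple, and its chiral
superfields form an anomaly-free representation $R$;
\item
$G$ is broken by expectation values, in any number of steps, to a group
containing $G_{\rm SM}\times H$;
\item
under $G_{\rm SM}$, the representation $R$ consists of three families
and a self-conjugate remainder.
\end{enumerate}
Gauginos, and all fields with masses invariant under
$G_{\rm SM}\times H$, form self-conjugate representations. They drop
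out of the trace of any odd power of an unbroken generator. Such a
trace may therefore be computed either over $R$ or over the light
fields, whatever the thresholds are.

We normalise the Dynkin index $I(r)$ and the cubic anomaly $A(r)$ to
one for the fundamental representation of $SU(N)$. A supersymmetric
gauge group is asymptotically free if the total index of its matter is
less than $3I({\rm adj})$. The tree-level matching conditions are
$\alpha_i^{-1}=k_i\alpha_G^{-1}$, where the positive integers
$k_3,k_2,k_H$ are the embedding indices of colour, weak isospin and
$H$. Equality of the secluded and weak couplings, as assumed in
Refs.~\cite{DGT,couplings}, means $k_H=k_2$.

\medskip
{\bf 3.} {\sl GUT constraints from odd traces.}
Let $SU(2)_H$ be the subgroup of $H$ generated by a long root. It has
the same embedding index $k_H$, and every representation of $H$ has the
same index under it as under $H$. Take $X=a+b+y$, where $a$, $b$ and
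$y$ are Cartan generators of colour, weak isospin and $SU(2)_H$. Their
independent invariants, with traces in the defining representations,
are
$$
u=\tr a^2,\qquad v=\tr a^3,\qquad w=\tr b^2,\qquad h=\tr y^2 ,
$$
and one has
\be
\tr a^4={u^2\over2},\quad \tr a^5={5uv\over6},\quad
\tr a^7={7u^2v\over12},\quad \tr b^4={w^2\over2},\quad
\tr y^4={h^2\over2}.
\label{ident}
\ee
Decompose a representation $\rho$ of $G$ into irreducible pieces
$(r_3,r_2,r_H)$ and define two integers,
$$
\nu_L(\rho)=\sum A(r_3)\,I(r_2)\,\dim r_H,\qquad
\nu_H(\rho)=\sum A(r_3)\,\dim r_2\;I(r_H).
$$
Since $a$ and all odd powers of $b$ and $y$ are traceless,
\be
\Tr_\rho X^5=\Tr_\rho\, a^5+10\,v\,[\nu_L(\rho)\,w+\nu_H(\rho)\,h].
\label{five}
\ee
Condition 3 gives $\Tr_R\,a^5=0$ and $\nu_L(R)=3$, the net number of
quark doublets. For non-chiral messengers $\nu_H(R)=0$, and all odd
traces of $X$ over $R$ equal those of three $H$-neutral families.

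Thus $\Tr_RX^5$ is a non-zero invariant of degree five, and $G$ has
rank at least four. By the known degrees of Casimir invariants
\cite{Slansky}, $G$ is $SU(N)$ with $N\ge5$, $SO(10)$ or $E_6$.

Consider $SU(N)$ first. Let $V$ be its fundamental representation and
$p_m=\Tr_VX^m$. Higher traces are polynomials in the $p_m$ \cite{OP};
what we need is an arithmetic property of the coefficients. For any
representation $R$ and any generator $X$ of $SU(N)$,
\be
\Tr_RX^5=[A(R)+12j]\,p_5+10\beta\,p_2p_3
\quad\mbox{with integer $j$ and $\beta$.}
\label{arith}
\ee
To prove this, let $X_i$ be the eigenvalues of $X$ in $V$. The
characters of the antisymmetric tensors $\Lambda^qV$ are generated by
$$
\prod_i(1+\xi e^{X_i})=(1+\xi)^N\exp\sum_{m\ge2}{\kappa_mp_m\over m!},
\qquad
\kappa_m=\Big(\xi{d\over d\xi}\Big)^m\ln(1+\xi).
$$
Here $\kappa_2=\xi/(1+\xi)^2$, $\kappa_3=\xi(1-\xi)/(1+\xi)^3$ and
$\kappa_5=\kappa_3(1-12\kappa_2)$. The terms of degree three and five
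give
\begin{eqnarray*}
\sum_q\xi^qA(\Lambda^qV)&=&(1+\xi)^N\kappa_3,\\
\sum_q\xi^q\,\Tr_{\Lambda^qV}X^5&=&(1+\xi)^N
[\kappa_3p_5+\kappa_2\kappa_3(10p_2p_3-12p_5)].
\end{eqnarray*}
The polynomial $(1+\xi)^N\kappa_2\kappa_3=\xi^2(1-\xi)(1+\xi)^{N-5}$
has integer coefficients, so eq.~\eq{arith} holds for every
$\Lambda^qV$. It is preserved by sums and differences. It is preserved
by tensor products too, because
$A(R\otimes R')=A(R)\dim R'+A(R')\dim R$ and
\begin{eqnarray*}
\Tr_{R\otimes R'}X^5&=&\dim R'\;\Tr_RX^5+\dim R\;\Tr_{R'}X^5\\
&&{}+10\,[I(R)A(R')+A(R)I(R')]\,p_2p_3 .
\end{eqnarray*}
Every character is an integer polynomial in those of the $\Lambda^qV$,
which completes the proof. For later use, $(j,\beta)=(-1,1)$ for
$\Lambda^2V$ and $(1,1)$ for the symmetric tensor $S^2V$.

Now put $A(R)=0$ and $X=a+b+y$. Then $p_2=k_3u+k_2w+k_Hh$ and
$p_3=A_Vv$, where the integer $A_V$ is the colour anomaly of $V$. Using
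eq.~\eq{five} for both $R$ and $V$ and comparing coefficients in
eq.~\eq{arith}, we find
\begin{eqnarray}
3&=&12j\,\nu_L(V)+\beta A_Vk_2, \label{L}\\
\nu_H(R)&=&12j\,\nu_H(V)+\beta A_Vk_H, \label{H}\\
0&=&12j\,\Tr_V\,a^5+10\beta A_Vk_3\,uv. \label{C}
\end{eqnarray}
As a check, the $SU(12)$ model of Ref.~\cite{ANR} has
$R=6\Lambda^2V+3\overline{S^2V}$, so $j=-9$ and $\beta=3$. Its $V$
contains two triplets, one antitriplet and one colourless doublet, and
eqs.~\eq{L} and \eq{C} are satisfied.

For $k_H=k_2$, the difference of eqs.~\eq{H} and \eq{L} gives the sum
rule
\be
\nu_H(R)\equiv3\pmod{12},\qquad G=SU(N).
\label{sumSU}
\ee
In particular, $\nu_H(R)$ cannot vanish.

Let us turn to $SO(10)$ and $E_6$. Their basic invariants have degrees
$2,4,5,6,8$ and $2,5,6,8,9,12$, respectively. Each group has just one
invariant of degree five and one of degree seven, and therefore
\be
\Tr_RX^7={\rm const}\cdot(k_3u+k_2w+k_Hh)\,\Tr_RX^5 .
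\label{seven}
\ee
Suppose that, once conjugate pairs are cancelled, the only complex
colour representations left are triplets and antitriplets. This is true
for non-chiral messengers, and also for messengers in $5$, $10$ and
their conjugates. Let $\Phi_m$ be the trace of $(b+y)^m$ over the
multiplicity space of triplets minus that over antitriplets. Then
$$
\Phi_0=0,\qquad \Phi_2=3w+\nu_H(R)\,h,\qquad
\Phi_4={3\over2}w^2+6\sigma\,wh+{\rm const}\cdot h^2,
$$
where the integer $\sigma$ is the corresponding signed sum of
$I(r_2)I(r_H)$. From eq.~\eq{ident},
\be
\Tr_RX^5=10\,v\,\Phi_2,\qquad
\Tr_RX^7={35\over2}\,v\,(u\Phi_2+2\Phi_4).
\label{Phi}
\ee
The terms containing $u$ fix the constant in eq.~\eq{seven}, and the
remaining terms give $2k_3\Phi_4=(k_2w+k_Hh)\Phi_2$. The coefficients
of $w^2$ and $wh$ yield
$$
k_3=k_2,\qquad k_2\,\nu_H(R)+3k_H=12k_2\sigma .
$$
Non-chiral messengers have $\nu_H(R)=\sigma=0$, which is impossible for
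any $k_H>0$. For $k_H=k_2$ we obtain
\be
\nu_H(R)\equiv-3\pmod{12},\qquad G=SO(10),\ E_6 .
\label{sumE}
\ee
An example is provided by three $27$'s of $E_6$, each of which splits
into $(10,1)+(\bar5,2)+(5,1)+(1,2)$ under $SU(5)\times SU(2)_H$.

We conclude that {\em in every totally unified theory with
$\alpha_H=\alpha_2$ at unification, the messengers are chiral under
$H$.} The statement applies separately to each simple factor of the
secluded group.

This excludes the three models selected in Ref.~\cite{DGT}: the ``3-2''
model \cite{ADS}, its extension with extra matter, and the vector-like
$SU(2)$ model \cite{IYIT}. Heavy thresholds do not rescue them, since
they leave $\nu_H(R)$ unchanged. The same argument excludes any other
minimal model, any direct mediation model with messengers
$(5,r)+(\bar5,\bar r)$, and the model of Ref.~\cite{ISS}, in which all
secluded quarks are massive.

\medskip
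{\bf 4.} {\sl Unequal couplings.}
One may try to keep non-chiral messengers by embedding $H$ with a
different index. Let $k_H$ be arbitrary, and require only that the
visible couplings unify, $k_2=k_3=k$. We have just seen that $G$ must
then be $SU(N)$. Equation \eq{L} shows that $\beta$, $A_V$ and $k$ are
odd. Equation \eq{H} with $\nu_H(R)=0$ then shows that $k_H$ is
divisible by four and that $\nu_H(V)\ne0$. So $H$ acts on some coloured
component of $V$, which already rules out the standard embedding. We
now exclude three wider classes of theories.

(a) Suppose that $V$ contains only colour singlets, triplets and
antitriplets. Then $\Tr_V\,a^5=5A_Vuv/6$, so eq.~\eq{C} gives
$j=-\beta k$, and eq.~\eq{L} becomes
$$
3=\beta k\,[A_V-12\nu_L(V)].
$$
Here $k$ is the total number of triplets and antitriplets. It exceeds
one because $H$ acts on them, so $k=3$. Two commuting $SU(2)$ groups
cannot both act non-trivially on a three-dimensional space. Hence
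$\nu_L(V)=0$ and $\beta A_V=1$. Interchanging $V$ and $\bar V$ if
necessary, we have
$$
V=(3,1,2)+(\bar3,1,1)+\mbox{colourless fields},
$$
and eq.~\eq{H} gives $k_H=36$. The colourless fields contain exactly
three weak doublets, since a weak triplet already has index four.

This last case fails at degree seven. With $U=u+12h$, one has
$$
p_2=3(U+w),\quad p_3=v,\quad p_5={5\over6}vU,\quad
p_7={7\over12}v\,(u^2+30uh+30h^2),
$$
$$
p_4={3\over2}u^2+6uh+{3\over2}w^2+\mbox{terms in $wh$ and $h^2$}.
$$
By eq.~\eq{Phi}, $\Tr_RX^7=(105/2)\,vw(u+w)$. It must be a linear
combination of $p_7$, $p_2p_5$, $p_3p_4$ and $p_2^2p_3$, that is,
$$
w(u+w)=c_1(u^2+30uh+30h^2)+c_2\,U(U+w)+c_3\,p_4+c_4(U+w)^2 .
$$
The coefficients of $uw$ and $w^2$ give $c_2+2c_4=1$ and
$c_2+c_4=3c_3/2$. The coefficient of $u^2$ gives $c_1=-3c_3$, and that
of $uh$ then gives $-48c_3=0$. With $c_3=0$, the coefficient of $wh$ is
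$12(c_2+2c_4)=12$ on the right and zero on the left, a contradiction.

(b) Suppose that $V$ is arbitrary, but that the only complex
representations in $R$ are $V$, $\Lambda^2V$, $S^2V$ and their
conjugates, with net multiplicities $m_V$, $m_A$ and $m_S$. Then
$\beta=m_A+m_S$ and $j=m_S-m_A$ are both odd, and anomaly cancellation
reads $m_V+\beta N+4j=0$. Let $g\in SU(2)\times SU(2)_H$ have
eigenvalues $s^{\pm1}$ and $t^{\pm1}$ in the two factors. Define
$$
\chi(g)=\Tr_V\,g,\qquad \Tr_V(a^3g)=v\,\Delta(g).
$$
Both $\chi$ and $\Delta$ are Laurent polynomials with integer
coefficients, symmetric under $t\to t^{-1}$. The characters of $S^2V$
and $\Lambda^2V$ are $[\chi(g)^2\pm\chi(g^2)]/2$, so the analogues of
$\Delta$ for these representations are
$\Delta(g)\chi(g)\pm4\Delta(g^2)$. Equating $\Tr_R(a^3g)$ to its value
for three families, we get
\be
\beta\,\Delta(g)\,[\chi(g)-N]+4j\,[\Delta(g^2)-\Delta(g)]
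=3(s+s^{-1}-2).
\label{Delta}
\ee
Modulo two this is $\Delta\,(\chi-N)\equiv s+s^{-1}$. The right side is
non-zero and independent of $t$. Degrees in $t$ add under
multiplication, so $\Delta$ modulo two is independent of $t$ as well.
Let $\delta(t)$ be $\Delta$ at $s=1$. All its coefficients are then
even except the constant term, which is odd because $\delta(1)=A_V$.

At $s=1$, eq.~\eq{Delta} shows that $\delta(t)=0$ implies
$\delta(t^2)=0$. There are finitely many zeros, so all of them are
roots of unity. In particular they are algebraic integers, and the
leading coefficient of $\delta$ divides all the others. The leading
coefficient is therefore odd, which means that $\delta$ is a non-zero
constant. Equation \eq{Delta} now gives $\chi=N$ at $s=1$ for all $t$.
Thus $H$ acts trivially on $V$, which is impossible.

(c) Suppose that $N\le16$. By (a), $V$ has a component in a colour
representation of dimension at least six and index at least five. It
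also has a coloured component charged under $H$. Whether or not these
two coincide, they occupy at least twelve dimensions and give $k_3\ge7$.
They are weak singlets, for otherwise $N\ge18$. Weak isospin therefore
acts on at most four dimensions, where its only possible odd index is
$k_2=1$. This contradicts $k_2=k_3$.

For $N\ge17$, every complex irreducible representation not listed in
(b) has index at least $(N-2)(N-3)/2$, that of $\Lambda^3V$
\cite{EKK}. This exceeds $6N$ and destroys asymptotic freedom. Together
with (b) and (c), this shows that {\em an asymptotically free totally
unified theory with $\alpha_2=\alpha_3$ has chiral messengers, whatever
the value of $\alpha_H$.}

One possibility with non-chiral messengers remains undecided. It
requires $SU(N)$ with $N\ge17$, loss of asymptotic freedom, tensors
with three or more indices in $R$, colour sextets or larger
representations in $V$, and $k_H$ divisible by four with $k$ odd.

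\medskip
{\bf 5.} {\sl Constraining chiral multi-messenger sectors.}
Let us return to equal couplings. As in Ref.~\cite{DGT}, we take the
quarks and leptons to be neutral under $H$, and the messengers to have
the Standard Model charges of $n_5$ pairs $5+\bar5$ and $n_{10}$ pairs
$10+\overline{10}$. The effective messenger number is $n=n_5+3n_{10}$.
We omit from this count all pairs which are conjugate under
$G_{\rm SM}\times H$; this does not change $\nu_H(R)$. The remaining
messengers stay massless down to the scale $M$ at which $H$ is broken
or confines. We require $H$ to be asymptotically free, at least just
above $M$.

Let $\rho$ be the representation of $H$ carried by all the $5$'s and
$10$'s together, and $\rho'$ the one carried by the $\bar5$'s and
$\overline{10}$'s. Both have dimension $n_5+n_{10}$, and
$\nu_H(R)=I(\rho)-I(\rho')$. By eqs.~\eq{sumSU} and \eq{sumE}, one of
them, say $\rho$, has index at least three. The messengers then
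contribute at least $5I(\rho)\ge15$ to the matter index of $H$.

Asymptotic freedom requires this index to be less than $12$ for $SU(2)$
and less than $18$ for $SU(3)$. So $H\ne SU(2)$. The $SU(3)$ factor of
the ``3-2'' model, whose own matter has index four, is excluded too.
The three models of Ref.~\cite{DGT} thus cannot be repaired by adding
chiral messengers.

Suppose that $\dim\rho\le8$. Apart from those of $SU(2)$, the
non-trivial irreducible representations of this size are as follows
\cite{Slansky}. Index one occurs for the fundamentals of unitary and
symplectic groups. Index two occurs for the $5$ of $Sp(4)$, the $6$ of
$SU(4)$, the $7$ of $G_2$, and the vectors and spinors of $SO(7)$ and
$SO(8)$. The only others are the $6$ and $8$ of $SU(3)$, which give
$5I(\rho)\ge25$ and are excluded. Two non-trivial representations fit
into eight dimensions only if both have index one. Hence
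$I(\rho)\le2$, a contradiction, and we find
\be
n\ge9 .
\label{nine}
\ee
Total unification therefore leads to the multi-messenger regime of
Ref.~\cite{DGT}, where $n\ge5$ was an assumption.

More can be said for the standard embedding, $G=SU(N)$ with
$V=(5,1)+(1,W)$ under $SU(5)\times H$. Equal couplings mean $I(W)=1$,
so $W$ consists of singlets and one $d$-dimensional fundamental of
$H=SU(d)$ or $Sp(d)$. Let the chiral messengers be five-plets. Denote
the eigenvalues of an element $g$ of $SU(5)\times H$ by
$x_1,\dots,x_5$ and $z_1,\dots,z_d$. The function
$F=\Tr_R\,g-\Tr_R\,g^{-1}$ then has the form
$$
F=3\sum_{i<l}\Big(x_ix_l-{1\over x_ix_l}\Big)
+\sum_i\Big[x_iZ(z)-{Z(z^{-1})\over x_i}\Big]+D(z).
$$
Here $Z$ is the character of $H$ on the net five-plet content, with
$Z(1)=-3$, and $D$ comes from $SU(5)$ singlets.

As a class function on $SU(N)$, $F$ is symmetric in all the
eigenvalues. Take any pair $z_1,z_2$, with $z_2=z_1^{-1}$ in the
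symplectic case, and any $x_1,x_2$ such that $x_1x_2=z_1z_2$.
Exchanging the two pairs gives another element of $SU(5)\times H$, with
the same value of $F$. Write $x_3,x_4,x_5$ as a common phase $\theta$
times the eigenvalues of an arbitrary colour rotation, so that
$\theta^3x_1x_2=1$. The coefficient of the triplet character in $F$ is
$$
\theta\,[\,3(x_1+x_2)-3x_1x_2+Z(z)\,].
$$
Its invariance under the exchange says that $Z(z)-3\sum z_i$ does not
change when $z_1$ and $z_2$ vary at fixed product. Such variations
generate the maximal torus of $H$, so $Z=3\sum z_i-3d-3$.

The same $Z$ is obtained from the anomaly-free representation
\be
R_0=3\,[\Lambda^2V+(N-4)\bar V].
\label{R0}
\ee
The functions $F$ for $R$ and $R_0$ therefore differ by a function of
$z$ alone. By the same exchange this function is constant, and it
vanishes at $g=1$. Up to self-conjugate representations, the spectrum
is thus uniquely fixed to be three families together with
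\be
3(5,d)+3d\,(\bar5,1)+3(1,\Lambda^2d)+3(d+1)(1,\bar d).
\label{spectrum}
\ee

For $H=SU(d)$ with $d=3$ or $d\ge5$, the fields \eq{spectrum} are
chiral and have total index $6d+12>6d$. For $d=4$ the real
representation $\Lambda^2d$ may be heavy, but the rest has index
$30>24$. No unitary secluded group is asymptotically free. For
$H=Sp(d)$ the $SU(5)$ singlets are self-conjugate. The smallest light
spectrum has the fifteen fundamentals in $3(5,d)$ and one more, required
by the global anomaly \cite{Witten}. It is asymptotically free when
$16<3(d+2)$. We conclude that
\be
H=Sp(d),\qquad n=3d,\qquad d=4,6,8,\dots
\label{Sp}
\ee
Of the fifteen values $6\le n\le20$ allowed in Ref.~\cite{DGT}, only
$12$ and $18$ can occur here as the number of chiral messengers.

All the groups \eq{Sp} can be embedded. It is enough to take $SU(5+d)$
with the matter \eq{R0} and a conjugate pair of antisymmetric tensors,
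whose expectation values are symplectic forms on the last $d$
components. This gives $\nu_H(R)=3$, the smallest value allowed by
eq.~\eq{sumSU}. The case $d=4$ has the group structure used for dark
matter in Ref.~\cite{Chung}.

Finally, let us estimate the scales at one loop, assuming that $G$ is
broken in one step at $M_G\simeq2\cdot10^{16}$~GeV. If
$\alpha_0\simeq1/24$ is the unified coupling without messengers, then
\cite{Review}
$$
{2\pi\over\alpha_G}\le{2\pi\over\alpha_0}-n\ln{M_G\over M},
$$
with equality when there are no other messengers. The left side is
positive, so eq.~\eq{nine} implies that $M$ is at least about
$10^9$~GeV. Strong unification corresponds to the lowest $M$ for a
given $n$. For the smallest spectrum of the models \eq{Sp}, the
secluded beta function coefficient is $(3d-10)/2$, and equality of the
couplings at $M_G$ gives
$$
{2\pi\over\alpha_H(M)}={2\pi\over\alpha_0}
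-{9d-10\over2}\,\ln{M_G\over M}.
$$
The secluded coupling is thus determined by $d$ and $M$. Its positivity
requires $M$ to exceed about $2\cdot10^{11}$~GeV for $d=4$ and
$2\cdot10^{13}$~GeV for $d=6$. If the messengers get their masses from
the strong dynamics itself, $M$ lies near this bound and is no longer a
free parameter. Unlike the group-theoretical results above, these
numbers are subject to higher-loop corrections, which grow near the
bound.

\medskip
{\bf 6.} {\sl Conclusion.}
We have shown that three families, anomaly cancellation and equal
couplings in a simple four-dimensional group force the messengers to be
chiral under every non-abelian secluded factor. This explains why no
unified theory was found for the models selected by their beta
functions. With the usual messenger multiplets and an asymptotically
free secluded group, at least nine messengers are needed. The standard
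embedding with five-plets leaves a single series, $Sp(d)$ with $3d$
chiral messengers. We have not determined whether a member of this
series breaks supersymmetry with a realistic spectrum. Product groups
with an exchange symmetry, extra dimensions and composite quarks lie
outside our assumptions.

\end{document}
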